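\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\te}{\tilde\eta}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Sharp bounds for the 2$d$ cubic-quintic NLS]{Sharp scattering bounds at and beyond the threshold \\ for the 2d cubic-quintic NLS}
\author{Claude}
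\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic-quintic nonlinear Schr\"odinger equation in the plane. By work of Cheng, of Carles and Sparber, of Murphy, and of Yang, Zhang, and Liu, every $H^1$ solution with mass at most that of the cubic ground state $Q$ scatters. We prove matching upper and lower bounds for the scattering norm of these solutions, in terms of an explicit distance from the initial data to the orbit of $Q$. The same bounds, and hence scattering, hold above the mass of $Q$, in a region of optimal order. No symmetry or decay is assumed. We also find the exact asymptotics of the largest scattering norm as the mass increases to that of $Q$, and we deduce the corresponding results for the cubic NLS in $L^2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

This paper concerns the two-dimensional cubic-quintic nonlinear Schr\"odinger equation (NLS) with general $H^1$ data:
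\begin{equation}\label{nls}
\begin{cases} (i\partial_t+\Delta)u=-|u|^2u+|u|^4u,\quad (t,x)\in\R\times\R^2,\\
u(0)=u_0\in H^1(\R^2).\end{cases}
\end{equation}
The \emph{mass} and \emph{energy}
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx
\]
are conserved. Since $\|\nabla u\|_{L^2}^2\leq 2E(u)+\frac3{16}M(u)$, every solution is global and bounded in $H^1$ (see \cite{CS}). Whether it scatters is decided by its \emph{scattering size}
\[
S(u)=\iint_{\R\times\R^2}|u(t,x)|^4\,dx\,dt.
\]

At large spatial scales, \eqref{nls} is a perturbation of the mass-critical equation
\begin{equation}\label{cubic}
(i\partial_t+\Delta)w=-|w|^2w,
\end{equation}
whose ground state $Q$ is the positive, radial, decaying solution of $-\Delta Q+Q=Q^3$. Cheng \cite{Cheng} proved scattering for \eqref{nls} when $M(u_0)<M(Q)$. At the threshold $M(u_0)=M(Q)$, scattering was proved by Carles and Sparber \cite{CS} for data of finite variance, by Murphy \cite{Murphy} for radial data, and recently by Yang, Zhang, and Liu \cite{YZL} for all $H^1$ data. Every larger mass carries a standing wave \cite{CS}. These results leave two questions. How large is $S(u)$? And by how much may the mass of a given datum exceed $M(Q)$ before scattering can fail?

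We answer both in terms of one quantity. Let $\cG$ be the group of unitary operators
\begin{equation}\label{group}
[gf](x)=\lambda^{-1}e^{i(\gamma+k\cdot y-b|y|^2/4)}f(y),\qquad y=\tfrac{x-z}{\lambda},
\end{equation}
where $\lambda>0$, $b,\gamma\in\R$, and $k,z\in\R^2$. For $f\in L^2$, define
\begin{align}
d(f)^2&=\inf_{g\in\cG}\Bigl\{\|f-gQ\|_{L^2}^2+\frac1{\lambda^2}+\frac{|b|}{\lambda}\Bigr\},\label{def-d}\\
\eta(f)^2&=d(f)^2+|M(Q)-M(f)|.\nonumber
\end{align}
The function $d$ is $1$-Lipschitz on $L^2$, and $d(f)^2\leq M(f)+M(Q)$. Moreover, $d(f)>0$ for \emph{every} $f$. Indeed, if $\lambda\to\infty$ then $gQ$ tends to zero uniformly while keeping its mass, so it has no limit in $L^2$.

\begin{theorem}[Sharp scattering bounds]\label{T}
For every $R>0$ there exist $c,C>0$ with the following property. If $u_0\in H^1(\R^2)$ satisfies $\|\nabla u_0\|_{L^2}\leq R$ and
\begin{equation}\label{mass}
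M(u_0)\leq M(Q)+c\,d(u_0)^2,
\end{equation}
then the solution to \eqref{nls} obeys
\begin{equation}\label{stb}
\frac{1}{C\eta(u_0)}\leq 1+S(u)\leq\frac{C}{\eta(u_0)}.
\end{equation}
In particular, there are $u_\pm\in H^1$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

Condition \eqref{mass} holds whenever $M(u_0)\leq M(Q)$, so Theorem~\ref{T} contains the threshold theorems of \cite{Murphy,YZL}; the proof uses neither. The condition is optimal up to the value of $c$: the small standing waves show that the theorem is false for $c>\frac23\|Q\|_{L^6}^6$ (see Section~\ref{S:conclusion}). Applied at each time, the theorem also shows that a non-scattering solution with $\|\nabla u\|_{L_t^\infty L_x^2}\leq R$ obeys
\[
d(u(t))^2\leq c^{-1}[M(u)-M(Q)]\qtq{for all}t\in\R.
\]

Below the threshold we can identify the optimal constant. Set
\[
C_*=\pi\|xQ\|_{L^2}\,M(Q).
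\]

\begin{theorem}[Growth of the scattering size]\label{T2}
For every $R>0$,
\[
\lim_{\delta\downarrow0}\sqrt\delta\,\sup\bigl\{S(u):\ M(u_0)\leq M(Q)-\delta,\ \|\nabla u_0\|_{L^2}\leq R\bigr\}=C_*.
\]
\end{theorem}

Both results pass to the cubic equation, where no regularity is needed. Write $d_0(f)=\inf_{g\in\cG}\|f-gQ\|_{L^2}$.

\begin{corollary}[The cubic NLS]\label{C}
There are absolute constants $c,C>0$ such that if $w_0\in L^2(\R^2)$, $d_0(w_0)>0$, and $M(w_0)\leq M(Q)+c\,d_0(w_0)^2$, then the solution $w$ to \eqref{cubic} with $w(0)=w_0$ is global and
\[
C^{-1}\leq\bigl[d_0(w_0)^2+|M(Q)-M(w_0)|\bigr]^{\frac12}\,[1+S(w)]\leq C.
\]
Furthermore, $\sqrt\delta\,\sup\{S(w):M(w)\leq M(Q)-\delta\}\to C_*$ as $\delta\downarrow0$.
\end{corollary}

Corollary~\ref{C} is a quantitative form of Dodson's scattering and rigidity theorems \cite{Dodson,Dodson2} in two dimensions; those theorems are an input to our proof. The question in Theorem~\ref{T2} was studied for energy-critical equations by Duyckaerts and Merle \cite{DM}, and for the intercritical NLS by Ma \cite{Ma}. There the ground state is exponentially unstable and the growth is logarithmic. Here no exponential instability is available, and the time spent near $Q$ is set by effects that are quadratic in the perturbation. For the $3d$ cubic-quintic NLS, scattering beyond the region of positive virial was obtained in \cite{KMV}.

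We now outline the proof.

\emph{Averaging for the linearized flow.} The distance $d$ is measured in $L^2$, and a perturbation that is small in $L^2$ may carry most of the energy. Thus conservation of energy does not control it. In Section~\ref{S:linear} we construct a quadratic form $G$, comparable to the mass, that is conserved by the flow linearized about $Q$. It counts the radiation by its number of (Bogoliubov) quasi-particles and the bound states by their energy. With this choice, the leading nonlinear contribution to the derivative of $G$ has small time average. We need no information on the existence of internal modes, embedded eigenvalues, or resonances.

\emph{Dynamics near the ground state.} In Section~\ref{S:modulation} we treat data for which $\eta=\eta(u_0)$ is small. We modulate by the whole group $\cG$, in the spirit of \cite{W85,MR,RS}, and show that $G$ is almost conserved for rescaled times $s$ of order $\eta^{-1}$. The inverse scale $\psi=1/\lambda$ then obeys, in the limit, an equation
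\[
\tfrac\kappa4\psi_{ss}+\mu\eta^2\psi+\nu\psi^3=0,\qquad \kappa,\nu>0,\quad\mu\geq0.
\]
Equations of this type were derived formally by Malkin \cite{Malkin} and by Fibich and Papanicolaou \cite{FP}. The whole line $t\in\R$ corresponds to the interval between two consecutive zeros of $\psi$, and the length of this interval determines $S(u)$.

\emph{Compactness.} In Section~\ref{S:compact} we show that a solution with very large scattering size, and mass at most slightly above $M(Q)$, must enter the region where $\eta$ is small. This follows the concentration-compactness method of \cite{KM}, as applied to \eqref{nls} in \cite{Cheng,Murphy}. As in \cite{YZL}, large-scale limits are identified by means of \cite{Dodson2}.

\emph{Conclusion.} Section~\ref{S:conclusion} combines the last two steps.

We do not know whether the constants in Theorem~\ref{T} can be taken independent of $R$. Nor do we describe the asymptotic behavior of the solutions that fail to scatter.

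%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{S:notation}

The notation $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$ and $S_I(u)=\iint_{I\times\R^2}|u|^4$, and $P_{\leq N}$ is the Littlewood--Paley projection. All function spaces are regarded as \emph{real} vector spaces, with $\langle f,g\rangle=\Re\int f\bar g$. We set $\Lambda=1+y\cdot\nabla$ and
\[
\Sigma^2=\{f\in H^2:|y|^2f\in L^2\},
\]
and we write $\Sigma^{-2}$ for the dual space. The operator $\Lambda$ maps $\Sigma^2$ to $L^2$, and $\Sigma^2$ embeds compactly in $L^p$ for $2\leq p<\infty$.

Let $\cG_0\subset\cG$ be the subgroup with $b=0$. For $g\in\cG_0$, put
\[
[\cT_gw](t,x)=\lambda^{-1}e^{i(\gamma+k\cdot y-s|k|^2)}w(s,y-2sk),\qquad s=\tfrac t{\lambda^2},\quad y=\tfrac{x-z}\lambda.
\]
This map preserves the $L_t^\infty L_x^2$ and $L_{t,x}^4$ norms. It is a symmetry of \eqref{cubic} and of the free equation, acting on initial data by $g$.

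We use two Gagliardo--Nirenberg inequalities, the first with the sharp constant of \cite{W83}:
\begin{align}
\|f\|_4^4&\leq2\tfrac{M(f)}{M(Q)}\|\nabla f\|_2^2,\label{GN}\\
\|f\|_8^4&\lesssim\|f\|_4^2\|\nabla f\|_2^2.\label{GN8}
\end{align}
By \eqref{GN}, $E(f)\geq0$ when $M(f)\leq M(Q)$.

\subsection{Local theory}
If $(i\partial_t+\Delta)w=f$ on an interval $I\ni t_0$, the Strichartz estimate reads
\begin{equation}\label{strichartz}
\|w\|_{L_t^\infty L_x^2\cap L_{t,x}^4}\lesssim\|w(t_0)\|_2+\|f\|_{L_t^1L_x^2+L_{t,x}^{4/3}}.
\end{equation}
On bounded intervals the right side also controls $w$ in $L_t^2H^{1/2}_{\rm loc}$, by local smoothing \cite{ConSaut} and the Christ--Kiselev lemma \cite{CK}. By the Aubin--Lions lemma, a sequence for which the right side is bounded is therefore precompact in $L^2_{\rm loc}$ in space-time.

Write the nonlinearity in \eqref{nls} as $F(u)=W(u)u$, with $W(u)=|u|^4-|u|^2$. For a solution $u$, \eqref{GN8} gives
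\begin{equation}\label{potential}
\bigl\||u|^2+|u|^4\bigr\|_{L^2_{t,x}(I\times\R^2)}\lesssim\bigl(1+\|\nabla u\|_{L_t^\infty L_x^2}^2\bigr)S_I(u)^{\frac12}.
\end{equation}
This bound, also used in \cite{YZL}, lets us work entirely at the level of $L^2$. If $S(u)<\infty$, we split $\R$ into finitely many intervals on which \eqref{potential} is small and apply \eqref{strichartz} to $u$ and $\nabla u$. This gives $F(u),\nabla F(u)\in L^{4/3}_{t,x}$, and hence scattering in $H^1$.

We call a sequence of solutions to \eqref{nls} \emph{bounded} if its initial data are bounded in $H^1$. It is then bounded in $L_t^\infty H_x^1$.

\begin{lemma}[Stability]\label{L:stab}
Let $u_n$ be a bounded sequence of solutions, and let $I_n\ni0$ be intervals. Suppose $w_n\in C(I_n;L^2)$ is bounded in $L^4\cap L^8(I_n\times\R^2)$ and
\[
\|u_n(0)-w_n(0)\|_2+\|(i\partial_t+\Delta)w_n-F(w_n)\|_{L^{4/3}(I_n\times\R^2)}\to0.
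\]
Then $u_n-w_n\to0$ in $L_t^\infty L_x^2\cap L_{t,x}^4(I_n\times\R^2)$.
\end{lemma}

\begin{proof}
We have $|F(u_n)-F(w_n)|\lesssim\Omega_n|u_n-w_n|$, with $\Omega_n=|u_n|^2+|u_n|^4+|w_n|^2+|w_n|^4$. Consider a subinterval containing $0$ on which $\|u_n-w_n\|_{L^4_{t,x}}\leq1$. There $\Omega_n$ is bounded in $L^2_{t,x}$, by \eqref{potential}. Splitting it into boundedly many pieces on which $\Omega_n$ is small and iterating \eqref{strichartz}, we find that $u_n-w_n=o(1)$ on this subinterval. A continuity argument completes the proof.
\end{proof}

The next lemma is a version of the large-scale approximation in \cite{Cheng,Murphy,YZL}. For the local theory of \eqref{cubic} (stability, persistence of regularity, and continuation while the $L^4_{t,x}$ norm is finite) we refer to \cite{KV}.

\begin{lemma}[Large scales]\label{L:large}
Let $w$ solve \eqref{cubic} on $I\ni0$, with $S_I(w)<\infty$. Let $g_n\in\cG_0$ have $\lambda_n\to\infty$, and let $u_n$ be a bounded sequence of solutions with $g_n^{-1}u_n(0)\to w(0)$ in $L^2$. Then $\cT_{g_n}^{-1}u_n\to w$ in $L^4(I\times\R^2)$.
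\end{lemma}

\begin{proof}
Let $w_n$ solve \eqref{cubic} with data $P_{\leq\sqrt{\lambda_n}}w(0)$. Then $w_n\to w$ in $L^4(I\times\R^2)$ and $\|\nabla w_n\|_{L_t^\infty L_x^2}\lesssim\lambda_n^{1/2}$. By \eqref{GN8},
\[
\|\cT_{g_n}w_n\|_{L^8_{t,x}}^8=\lambda_n^{-4}\|w_n\|_{L^8_{t,x}}^8\lesssim\lambda_n^{-2}.
\]
Thus $|\cT_{g_n}w_n|^5\to0$ in $L^{4/3}_{t,x}$, and Lemma~\ref{L:stab} applies to $\cT_{g_n}w_n$.
\end{proof}

\subsection{Concentration-compactness}
The time slices of the solitons of \eqref{cubic} generated by $Q$, and of their pseudoconformal transforms, belong to $\cG Q$. The main theorems of \cite{Dodson,Dodson2} therefore give the following.

\begin{theorem}[Dodson]\label{T:dodson}
If $\phi\in L^2(\R^2)$, $M(\phi)\leq M(Q)$, and $\phi\notin\cG Q$, then the solution $w$ to \eqref{cubic} with $w(0)=\phi$ is global and $S(w)<\infty$.
\end{theorem}

We also need two facts about weak limits.

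\begin{lemma}\label{L:weak}
Suppose $(i\partial_t+\Delta)w_n=W_nw_n$ on $\R\times\R^2$, with $W_n$ bounded in $L^2_{t,x}$ and $w_n$ bounded in $C_tL_x^2\cap L^4_{t,x}$. If $w_n(0)\rightharpoonup0$ in $L^2$, then $w_n\to0$ in $L^2_{\rm loc}(\R\times\R^2)$ and $W_nw_n\rightharpoonup0$ in $L^{4/3}_{t,x}$.
\end{lemma}

\begin{proof}
Any subsequence has a further subsequence with $W_n\rightharpoonup W$ in $L^2_{t,x}$ and $w_n\to w\in L^4_{t,x}$ in $L^2_{\rm loc}$. Then $W_nw_n\rightharpoonup Ww$ in $L^{4/3}_{t,x}$, so $w(t)=-i\int_0^te^{i(t-s)\Delta}Ww\,ds$. Applying \eqref{strichartz} on consecutive intervals where $W$ is small in $L^2_{t,x}$ gives $w=0$.
\end{proof}

\begin{lemma}[Concentration]\label{L:bubble}
Let $u_n$ be a bounded sequence of solutions, and let $I_n$ be compact intervals with $S_{I_n}(u_n)=1$. Along a subsequence, there are $t_n\in I_n$ and $g_n\in\cG_0$ such that $g_n^{-1}u_n(t_n)$ has a non-zero weak limit in $L^2$.
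\end{lemma}

\begin{proof}
Shrink $I_n$ so that $\|u_n\|_{L^4(I_n\times\R^2)}$ is a small constant $c_0$. Let $v_n$ be the free solution that agrees with $u_n$ at the left endpoint of $I_n$. By \eqref{strichartz} and \eqref{potential}, $\|v_n\|_{L^4(I_n\times\R^2)}\geq c_0-O(c_0^3)\geq c_0/2$.

The profile decomposition of Merle and Vega \cite{MV} provides, along a subsequence, $g_n^j\in\cG_0$, $t_n^j\in\R$, and weak limits $(g_n^j)^{-1}v_n(t_n^j)\rightharpoonup\phi^j$ such that
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Bigl\|v_n-\sum_{j\leq J}e^{i(t-t_n^j)\Delta}g_n^j\phi^j\Bigr\|_{L^4(\R\times\R^2)}=0.
\]
Some term of the sum does not tend to zero in $L^4(I_n\times\R^2)$. For this $j$ we have $\phi^j\neq0$, and along a subsequence there are $t_n\in I_n$ such that $s_n=(t_n-t_n^j)/(\lambda_n^j)^2$ has a finite limit $s_*$. Writing $e^{i(t_n-t_n^j)\Delta}g_n^j=g_ne^{is_n\Delta}$ with $g_n\in\cG_0$, we obtain $g_n^{-1}v_n(t_n)\rightharpoonup e^{is_*\Delta}\phi^j\neq0$.

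Translate time so that $t_n=0$, and suppose $g_n^{-1}u_n(0)\rightharpoonup0$. Extend $u_n|_{I_n}$ to $\R$ as a free solution outside $I_n$, and apply $\cT_{g_n}^{-1}$. The resulting functions $w_n$ satisfy the hypotheses of Lemma~\ref{L:weak}, because the $L^2_{t,x}$ norm of the potential is unchanged. By Duhamel's formula,
\[
g_n^{-1}v_n(0)=w_n(0)+i\int_{-\infty}^0e^{-is\Delta}W_nw_n\,ds\rightharpoonup0,
\]
which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Averaging for the linearized flow}\label{S:linear}

The linear and quadratic parts of $|Q+f|^2(Q+f)$ are
\[
Vf=Q^2(2f+\bar f)\qtq{and}N(f)=Q(2|f|^2+f^2).
\]
Set $L_0=1-\Delta$, $L=L_0-V$, and $A=-iL$. The group $U(s)=e^{sA}$ on $L^2$ preserves $H^2$ and conserves $H(f)=\langle Lf,f\rangle$. We also define
\[
B(f)=\|f\|_2^2-\langle N(f),\Lambda Q\rangle,\qquad\kappa=\|yQ\|_2^2,\qquad\nu=\langle Q^5,\Lambda Q\rangle=\tfrac23\|Q\|_6^6.
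\]

We recall some facts from \cite{W85,Kwong}. The operator $L:H^2\to L^2$ is invertible on real radial functions, and $\rho=L^{-1}(|y|^2Q)$ is a Schwartz function. We have
\begin{gather*}
A(iQ)=A\partial_jQ=0,\qquad A(iy_jQ)=-2\partial_jQ,\qquad A\Lambda Q=2iQ,\\
A(i|y|^2Q)=-4\Lambda Q,\qquad A\rho=-i|y|^2Q,\\
\langle Q,\Lambda Q\rangle=0,\qquad\langle|y|^2Q,\Lambda Q\rangle=-\kappa,\qquad\langle\rho,Q\rangle=\tfrac\kappa2.
\end{gather*}
Let $Z_0=\operatorname{span}\{\Lambda Q,i|y|^2Q,\partial_jQ,iy_jQ,iQ\}$ be the tangent space to $\cG Q$ at $Q$, and put
\[
Z=Z_0\oplus\R\rho,\qquad X=\{f\in L^2:\langle f,i\zeta\rangle=0\text{ for all }\zeta\in Z\}.
\]
Then $L^2=Z\oplus X$, both summands are invariant under $A$ and $U(s)$, and
\begin{equation}\label{coercive}
H(f)\gtrsim\|f\|_{H^1}^2\qtq{for}f\in X\cap H^1.
\end{equation}
This section is devoted to the following result.

\begin{proposition}[Averaging]\label{P:average}
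There is $C_0\geq1$ such that for every $\theta>0$ there exist $T\geq1$ and a bounded operator $K:X\to\Sigma^2$ with the following properties. Write $G(f)=\langle(1+K)f,f\rangle$.
\begin{itemize}
\item[(i)] For $f,g\in X$ we have $\langle Kf,g\rangle=\langle f,Kg\rangle$ and $(1+K)f\in iX$. Moreover,
\[
C_0^{-1}\|f\|_2^2\leq G(f)\leq C_0\|f\|_2^2\qtq{and}G(U(s)f)=G(f).
\]
\item[(ii)] If $f=U(s)f_0$ with $f_0\in X$ and $\|f_0\|_2\leq1$, then the average over $s\in[0,T]$ of each of
\[
\langle(1+K)f,iN(f)\rangle,\qquad B(f)-G(f),\qquad\langle(1+K)f,iQ^5\rangle
\]
is at most $\theta$ in absolute value.
\end{itemize}
\end{proposition}

We first construct an invariant inner product at the level of $L^2$. The operator $\cJ$ below is the phase $A|A|^{-1}$ of $A$.

\begin{lemma}\label{L:inner}
There is a bounded operator $\cJ:X\to X$, commuting with $U(s)$, such that:
\begin{itemize}
\item[(a)] $K_0:=i\cJ-1$ is bounded from $X$ to $\Sigma^2$;
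\item[(b)] $(f,g):=\langle i\cJ f,g\rangle$ is an inner product on $X$, equivalent to that of $L^2$, for which $U(s)$ is orthogonal and $\cJ$ is skew-symmetric;
\item[(c)] if $f\in X$ and $A^2f=-\omega^2f$ with $\omega>0$, then $\cJ f=\omega^{-1}Af$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau\in\R$ and $f\in X\cap H^2$,
\begin{equation}\label{res-id}
\langle(\tau-A)f,if\rangle=H(f).
\end{equation}
By \eqref{coercive}, $\tau-A$ is injective on $X\cap H^2$. As a map $H^2\to L^2$ it is a compact perturbation of the invertible operator $\tau+iL_0$, and it respects the splitting $Z\oplus X$. Hence it has an inverse $\cR(\tau):X\to X\cap H^2$, continuous in $\tau$. With $\cR_0=(\tau+iL_0)^{-1}$ we have
\[
\cR=\cR_0+\cR_0iV\cR,\qquad\|\cR_0\|_{L^2\to L^2}\leq\langle\tau\rangle^{-1},\qquad\|\cR_0\|_{L^2\to H^2}\lesssim1,
\]
and so $\|\cR\|_{X\to X}\lesssim\langle\tau\rangle^{-1}$. Define
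\[
\cJ f=\lim_{r\to\infty}\frac1\pi\int_{-r}^r\cR(\tau)f\,d\tau=-if+\frac1\pi\int_\R\cR_0iV\cR f\,d\tau.
\]
This operator is bounded on $X$ and commutes with $U(s)$. In the situation of (c) we have $\cR(\tau)f=(\tau^2+\omega^2)^{-1}(\tau+A)f$, and (c) follows.

We turn to (a). The symbol of $\cR_0$ and its first two derivatives are $O(\langle\tau\rangle^{-1})$. Since $Q$ decays rapidly, $\||y|^2\cR_0iV\cR\|_{X\to L^2}\lesssim\langle\tau\rangle^{-2}$, which is integrable. For the $H^2$ bound, write
\[
\cR_0iV\cR=\cR_0iV\cR_0+\cR_0iV\cR_0iV\cR.
\]
The last term is $O(\langle\tau\rangle^{-2})$ from $X$ to $H^2$. For the first, note that for $p,q>0$,
\[
\int_\R\frac{d\tau}{(\tau+ip)(\tau+iq)}=0,\qquad\int_\R\frac{d\tau}{(\tau+ip)(\tau-iq)}=\frac{2\pi}{p+q}.
\]
So only the antilinear part of $V$ contributes to $\int\cR_0iV\cR_0f\,d\tau$. The Fourier transform of this integral is bounded by a multiple of $\langle\xi\rangle^{-2}\,(|\widehat{Q^2}|*|\widehat{\bar f}|)(\xi)$. Young's inequality now gives (a).

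For (b), write $f=(\tau-A)f_1$ and $g=(-\tau-A)g_1$. Then
\[
\langle i\cR(\tau)f,g\rangle=\langle Lf_1,g_1\rangle-\tau\langle if_1,g_1\rangle=\langle i\cR(-\tau)g,f\rangle,
\]
so $(\cdot,\cdot)$ is symmetric. By \eqref{res-id},
\[
(f,f)=\frac1\pi\int_\R H(\cR(\tau)f)\,d\tau.
\]
This is invariant under $U(s)$, and positive for $f\neq0$. Since $(f,f)=\|f\|_2^2+\langle K_0f,f\rangle$ with $K_0:X\to L^2$ compact, positivity implies $(f,f)\sim\|f\|_2^2$. Finally, $(f,\cJ g)=\langle i\cJ f,\cJ g\rangle$ is antisymmetric in $f$ and $g$.
\end{proof}

For the rest of this section, orthogonality in $X$ refers to $(\cdot,\cdot)$. The generator $A$ is skew-adjoint and injective on $X$. By the spectral theorem, $X$ is the orthogonal sum of the continuous subspace of $A$ and at most countably many invariant planes $Y_j$, with $A^2=-\omega_j^2$ on $Y_j$ and $\omega_j>0$. Elements of $Y_j$ lie in the domain of every power of $A$, hence in every $H^m$. Let $X_J=Y_1\oplus\dots\oplus Y_J$, where planes that do not exist are omitted.

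\begin{lemma}[Bound states]\label{L:bound}
For each $J$, uniformly for $f$ in bounded subsets of $X_J$,
\begin{equation}\label{virial-lin}
\lim_{T\to\infty}\frac1T\int_0^T(H-B)(U(s)f)\,ds=0.
\end{equation}
Moreover, $\omega_j\sim1$ uniformly in $j$, and $Y_j$ consists of Schwartz functions if $\omega_j\neq1$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^2)$ be real and equal to one near the origin. Put $a_r(y)=\chi(y/r)y$ and $\Lambda_r=a_r\cdot\nabla+\frac12\operatorname{div}a_r$. Along the flow in $X_J$, the bounded quantity $\frac12\langle if,\Lambda_rf\rangle$ has derivative
\[
\langle Lf,\Lambda_rf\rangle=\int\partial_ja_r^l\Re(\partial_j\bar f\partial_lf)-\tfrac14(\Delta\operatorname{div}a_r)|f|^2\,dy+\langle N(f),a_r\cdot\nabla Q\rangle.
\]
The average of this over $[0,T]$ is therefore $O_{r,J}(T^{-1})$. As $r\to\infty$, it converges to
\[
\|\nabla f\|_2^2+\langle N(f),y\cdot\nabla Q\rangle=H(f)-B(f),
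\]
uniformly on bounded subsets of the finite-dimensional space $X_J$. This proves \eqref{virial-lin}.

For $f\in Y_j$, Lemma~\ref{L:inner}(c) gives $H(f)=\omega_j(f,f)$. As $|B(f)|\lesssim(f,f)$, \eqref{virial-lin} yields $\omega_j\lesssim1$, while \eqref{coercive} yields $\omega_j\gtrsim1$.

Finally, for $f\in Y_j$ write $U(s)f=e^{-i\omega_js}f_++e^{i\omega_js}f_-$. Then
\[
(L_0\mp\omega_j)f_\pm=Q^2(2f_\pm+\bar f_\mp),
\]
and the right side is Schwartz. If $\omega_j\neq1$, the symbol $1+|\xi|^2\mp\omega_j$ either has no zeros or vanishes simply on a circle. In the second case the Fourier transform of the right side vanishes on that circle, because $f_\pm\in L^2$. In both cases the quotient is Schwartz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:average}]
Let $P_j$ be the orthogonal projection onto $Y_j$. For $J$ to be chosen, define
\[
D=1+\sum_{j\leq J}(\omega_j-1)P_j\qtq{and}K=i\cJ D-1.
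\]
Then $K=K_0+\sum_{j\leq J}(1-\omega_j^{-1})LP_j$, which maps $X$ to $\Sigma^2$ by Lemmas~\ref{L:inner} and~\ref{L:bound}. Since $\langle(1+K)f,g\rangle=(Df,g)$ and $\omega_j\sim1$, property (i) holds with $C_0$ independent of $J$.

The RAGE theorem \cite[Theorem~5.8]{CFKS} states that, for a unitary group $U$ and a compact operator $\mathcal C$, the averages $\frac1T\int_0^TU(-s)\mathcal CU(s)\,ds$ tend to zero in operator norm on the continuous subspace. Also, the restriction of a compact operator to $\bigoplus_{j>J}Y_j$ tends to zero in norm as $J\to\infty$. Hence, for any compact operator $\mathcal C$ from $X$ to a Hilbert space,
\[
\lim_{J\to\infty}\limsup_{T\to\infty}\sup_{\substack{g\in X_J^\perp\\ \|g\|_2\leq1}}\frac1T\int_0^T\|\mathcal CU(s)g\|^2\,ds=0.
\]
We apply this to $K_0$ and to the map $g\mapsto QU(\cdot)g\in L^2([0,1]\times\R^2)$, which is compact by local smoothing. Given $\theta'>0$, we can thus fix $J$ so that for all large $T$,
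\begin{equation}\label{rage}
\frac1T\int_0^T\|K_0U(s)g\|_2^2+\|QU(s)g\|_2^2\,ds\leq(\theta')^2\|g\|_2^2\qtq{for}g\in X_J^\perp.
\end{equation}
In addition, \eqref{strichartz} on unit intervals gives
\begin{equation}\label{L4avg}
\frac1T\int_0^T\|U(s)g\|_4^4\,ds\lesssim\|g\|_2^4\qtq{for}g\in X,\quad T\geq1.
\end{equation}

Now let $f$ be as in (ii), and split $f=f'+f''$ with $f'\in X_J$ and $f''\in X_J^\perp$. Then
\[
(1+K)f=i(Af'+\cJ f'').
\]
Each of $f'$, $Af'=\cJ Df'$, $f''$, $\cJ f''$ is an orbit of $U(s)$ with $L^2$ norm $O(1)$, uniformly in $J$, and the last two lie in $X_J^\perp$.

The first quantity in (ii) equals $\langle Af',N(f')\rangle$ plus finitely many terms bounded by $\|Qg_1\|_2\|g_2\|_4\|g_3\|_4$, where the $g_l$ are among these four orbits and $g_1\in X_J^\perp$. These terms have average $O(\theta')$, by \eqref{rage} and \eqref{L4avg}. The main term is
\[
\langle Af',N(f')\rangle=\frac d{ds}\int Q|f'|^2\Re f'\,dy,
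\]
which has average $O_J(T^{-1})$.

For the second quantity, put $B_0(f)=\langle K_0f,f\rangle+\langle N(f),\Lambda Q\rangle$, so that $B(f)=(f,f)-B_0(f)$. Since $G(f)=H(f')+(f'',f'')$,
\[
B(f)-G(f)=[B(f')-H(f')]+[B_0(f')-B_0(f)].
\]
The first bracket is handled by \eqref{virial-lin}. The second is $O(\|K_0f''\|_2+\|Qf''\|_2)$ and has average $O(\theta')$.

The third quantity is linear in $f$, and $\int_0^Tf\,ds=A^{-1}[f(T)-f(0)]$ is bounded in $L^2$. Its average is $O(T^{-1})$. We obtain (ii) by choosing $\theta'$ small, then $J$, and then $T$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Dynamics near the ground state}\label{S:modulation}

In this section we describe, for all time, the solutions for which $\eta$ is initially small.

\begin{proposition}\label{P:near}
Let $u_n$ be a bounded sequence of solutions, and set $\eta_n=\eta(u_n(0))$ and $\delta_n=M(Q)-M(u_n)$. Suppose
\[
\eta_n\to0\qtq{and}\liminf_{n\to\infty}\eta_n^{-2}\delta_n\geq0.
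\]
Then the following hold along a subsequence.
\begin{itemize}
\item[(i)] $\sup_{t\in\R}d(u_n(t))\lesssim\eta_n$.
\item[(ii)] $\eta_nS(u_n)$ converges to a limit in $(0,\infty)$.
\item[(iii)] $\lim|\delta_n|^{1/2}S(u_n)\leq C_*$, with equality if $d(u_n(0))^2=o(\delta_n)$.
\end{itemize}
\end{proposition}

Throughout the section $u_n$ is as in the proposition and $n$ is large. We usually omit the index $n$.

\subsection{Modulation}
Let $g(t)$ be a $C^1$ curve in $\cG$, and define $s$ by $ds/dt=\lambda^{-2}$ and $s(0)=0$. Differentiating \eqref{group} gives, for any $\phi=\phi(s,y)$,
\begin{equation}\label{intertwine}
(\partial_t-i\Delta)(g\phi)=\lambda^{-2}g(\phi_s+iL_0\phi-\cM\phi),
\end{equation}
where $\cM=\alpha\Lambda+\tfrac i4\beta|y|^2+m_1\cdot\nabla+im_2\cdot y+im_3$ and
\begin{equation}\label{params}
\begin{gathered}
\alpha=\tfrac{\lambda_s}\lambda+b,\qquad\beta=b_s+b^2-2b\alpha,\qquad m_1=\tfrac{z_s}\lambda-2k,\\
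m_2=\alpha k-\tfrac{bz_s}{2\lambda}-k_s,\qquad m_3=1-\gamma_s-|k|^2+\tfrac{k\cdot z_s}\lambda.
\end{gathered}
\end{equation}
We write $m=(\alpha,\beta,m_1,m_2,m_3)$. The variables $\psi=1/\lambda$ and $\sigma=b/\lambda$ solve the linear system
\begin{equation}\label{system}
\psi_s=\sigma-\alpha\psi,\qquad\sigma_s=\beta\psi+\alpha\sigma.
\end{equation}

We choose $g(t)$ so that
\begin{equation}\label{decomp}
u=g(Q+\eps),\qquad\eps=a\rho+h,\qquad a\in\R,\quad h\in X.
\end{equation}
Let $\Pi$ be the projection onto $Z_0$ along $\R\rho\oplus X$; its coordinates are pairings with Schwartz functions. Then \eqref{decomp} reads $\Pi(g^{-1}u-Q)=0$. By the implicit function theorem, if $\|u-g_0Q\|_2=\epsilon_0$ is small, there is a locally unique solution $g=g_0g_1$, and it satisfies $g_1=\operatorname{Id}+O(\epsilon_0)$ in the parameters and $\|\eps\|_2\lesssim\epsilon_0$. Since $u\in C_tH^1\cap C_t^1H^{-1}$, the decomposition continues in time, with $g\in C^1$, as long as $\|\eps\|_2$ stays small.

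Set
\[
\cE(s)=\|\eps\|_2^2+\psi^2+|\sigma|,\qtq{so that}d(u(t))^2\leq\cE(s).
\]
At $t=0$ we start from a $g_0$ that attains the infimum in \eqref{def-d} up to a factor of two. The product $g_0g_1$ has $\lambda=\lambda_0\lambda_1$ and $b=b_0\lambda_1^2+b_1$. Hence $\psi\sim\psi_0$ and $|\sigma|\lesssim|\sigma_0|+\epsilon_0\psi_0$. It follows that
\begin{equation}\label{initial}
\cE(0)\sim d(u(0))^2,
\end{equation}
with absolute constants.

Let $\Gamma$ be a large absolute constant, to be fixed at the end of the proof. Let $I_n\subset[-\Gamma/\eta_n,\Gamma/\eta_n]$ be the largest interval of values of $s$, containing $0$, on which the decomposition is defined and $\cE\leq\Gamma\eta_n^2$. In the next two lemmas, implicit constants may depend on $\Gamma$ and on the $H^1$ bound for $u_n$. We put
\[
\te(s)=\eta+\|\eps(s)\|_4.
\]

\begin{lemma}\label{L:mod}
On $I_n$ we have $|a|\lesssim\eta^2$ and
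\begin{gather}
\eps_s=A\eps+\cM(Q+\eps)+i[N(h)-\psi^2Q^5+r],\qquad\|r\|_{L^2+L^{4/3}}\lesssim\te^3,\label{eps-eq}\\
|m|\lesssim\eta^2+\te^3,\label{m-bound}\\
\tfrac\kappa4\beta=-\delta-B(h)-\nu\psi^2+O(\te^3).\label{beta}
\end{gather}
Moreover, for every interval $J\subset I_n$ of length at most one,
\begin{equation}\label{L4}
\int_J\te(s)^4\,ds\lesssim\eta^4.
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle h,Q\rangle=0$, conservation of mass gives
\begin{equation}\label{mass-id}
\kappa a=2\langle\eps,Q\rangle=-\delta-\|\eps\|_2^2,
\end{equation}
so $|a|\lesssim\eta^2$. Put $v=Q+\eps$. By \eqref{intertwine}, the equation in \eqref{eps-eq} holds with
\[
r=N(\eps)-N(h)+|\eps|^2\eps-\psi^2(|v|^4v-Q^5).
\]
We have $\|N(\eps)-N(h)\|_2\lesssim\eta^3$ and $\||\eps|^3\|_{4/3}\leq\te^3$. For the last term, let $\varphi=|v|-Q$. Then $|\varphi|\leq|\eps|$, and $\|\nabla\varphi\|_2\leq\lambda\|\nabla u\|_2+\|\nabla Q\|_2\lesssim\lambda$. Therefore \eqref{GN8} gives $\psi^2\|\varphi^4\|_2\lesssim\te^2$. As
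\[
\bigl||v|^4v-Q^5\bigr|\lesssim(|v|^4+Q^4)|\eps|\lesssim|\eps|+\varphi^4|\eps|,
\]
the bound on $r$ follows from H\"older's inequality.

Next, apply $\Pi$ to \eqref{eps-eq}. We have $\Pi\eps_s=0$, $\Pi A\eps=aA\rho$, and $\Pi\cM Q=\cM Q$, which has size comparable to $|m|$. Also $\Pi\cM\eps=O(|m|\eta)$ and $\Pi\,iN(h)=O(\eta^2)$. This proves \eqref{m-bound}. To obtain \eqref{beta}, pair \eqref{eps-eq} with $i\Lambda Q$ and use \eqref{mass-id}, together with
\[
\langle\eps,i\Lambda Q\rangle=0,\qquad\langle A\eps,i\Lambda Q\rangle=2\langle\eps,Q\rangle,\qquad\langle\cM Q,i\Lambda Q\rangle=-\tfrac\kappa4\beta.
\]

Finally, by \eqref{intertwine},
\begin{equation}\label{forced}
(\partial_t-i\Delta)(g\eps)=\lambda^{-2}g\mathcal F,\qquad\mathcal F=iV\eps+\cM Q+i[N(h)-\psi^2Q^5+r].
\end{equation}
The $L_t^\infty L_x^2$ and $L^4_{t,x}$ norms of $g\eps$ equal the corresponding norms of $\eps$ in the variables $(s,y)$. The same is true of the $L_t^1L_x^2$ and $L^{4/3}_{t,x}$ norms of $\lambda^{-2}g\mathcal F$ and $\mathcal F$. So \eqref{strichartz} gives, for compact $J$,
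\[
\|\te\|_{L^4(J)}\lesssim\eta+\|\te\|_{L^4(J)}^2+\|\te\|_{L^4(J)}^3.
\]
A continuity argument in the endpoint of $J$ yields \eqref{L4}.
\end{proof}

Note that these estimates require no bound on $b$, which does become large as $|t|\to\infty$.

\subsection{The adiabatic invariant}
Passing to a subsequence, we may assume that
\[
\eta_n^{-2}\delta_n\to\bar\delta\geq0\qtq{and}\eta_n^{-2}\|h(0)\|_2^2\to\bar h.
\]

\begin{lemma}\label{L:adiabatic}
Along a subsequence, there is $\mu'\in[C_0^{-1}\bar h,C_0\bar h]$ such that, with $\mu=\bar\delta+\mu'$,
\begin{gather}
\limsup_{n\to\infty}\sup_{s\in I_n}\eta_n^{-2}\|\eps(s)\|_2^2\leq C_0\mu',\label{eps-bound}\\
\sup_{s\in I_n}\Bigl|\int_0^s\bigl(\tfrac\kappa4\beta+\mu\eta_n^2+\nu\psi^2\bigr)\,ds'\Bigr|=o(\eta_n).\label{beta-avg}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\theta>0$, and take $K,G,T$ from Proposition~\ref{P:average}. Implicit constants may now depend on $\theta$, but constants denoted $C_\Gamma$ do not.

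\emph{The derivative of $G$.} By \eqref{eps-eq},
\[
h_s=Ah+\cM h+\mathcal H,\qquad\mathcal H=i[N(h)-\psi^2Q^5+r]+a\cM\rho+\zeta,
\]
where $\zeta=\cM Q+aA\rho-a_s\rho\in Z$. The function $gh=u-g(Q+a\rho)$ lies in $C_tH^1\cap C^1_tH^{-1}$, so \eqref{intertwine} gives $\frac12\frac d{ds}\|h\|_2^2=\langle h,iVh+\mathcal H\rangle$. Since $h\in C_sL^2\cap C_s^1\Sigma^{-2}$ and $K$ is symmetric, we also have $\frac12\frac d{ds}\langle Kh,h\rangle=\langle Kh,h_s\rangle$.

The invariance of $G$ says that $\langle f,iVf\rangle+\langle Kf,Af\rangle=0$ for $f\in X\cap H^2$, and by density this holds for all $f\in X$. Therefore
\[
\tfrac12\tfrac d{ds}G(h)=\langle(1+K)h,\mathcal H\rangle+\langle Kh,\cM h\rangle.
\]
The term $\zeta$ drops out, because $(1+K)h\in iX$. The two terms containing $\cM$ are $O(|m|\eta^2)$, and $\|(1+K)h\|_{L^2\cap L^4}\lesssim\te$. Thus
\begin{equation}\label{dG}
\tfrac12\tfrac d{ds}G(h)=\langle(1+K)h,iN(h)-i\psi^2Q^5\rangle+O(\te^4).
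\end{equation}

\emph{Intervals of length $T$.} We claim that for large $n$ and every interval $J=[s_0,s_0+T]\subset I_n$,
\begin{equation}\label{window}
\eta^{-3}\bigl|G(h(s_0+T))-G(h(s_0))\bigr|+\eta^{-2}\Bigl|\int_J(B-G)(h)\,ds\Bigr|\leq C_\Gamma\theta T.
\end{equation}
It suffices to prove this along a subsequence of an arbitrary sequence of such intervals $J_n=[s_n,s_n+T]$. Put $f_n(s)=\eta_n^{-1}\eps(s_n+s)$ for $s\in[0,T]$. By Lemma~\ref{L:mod}, $f_n$ is bounded in $L_s^\infty L_y^2\cap L^4_{s,y}$, and
\begin{equation}\label{almost-linear}
\partial_sf_n-Af_n\to0\qtq{in}L_s^{4/3}\Sigma^{-2}.
\end{equation}

The sequence $f_n$ is also bounded in $L_s^2H^{1/2}_{\rm loc}$. To see this, regard \eqref{params} as a system of differential equations for the parameters, with the given function $m(s)$. Let $\tilde g$ be its solution with $\tilde g(s_n)=\operatorname{Id}$. Since $\|m\|_{L^1(J_n)}\to0$, this solution exists on $J_n$, and $(\tilde\lambda,\tilde b,\tilde k,\tilde z)\to(1,0,0,0)$ uniformly. Equation \eqref{forced} remains valid with $\tilde g$, $\tilde\lambda$, and the time $\tilde t=\int\tilde\lambda^2\,ds$, and $\mathcal F=O(\eta)$ in $L_s^1L_y^2+L_{s,y}^{4/3}$. So local smoothing bounds $\eta^{-1}\tilde g\eps$, and hence $f_n$, in $L^2H^{1/2}_{\rm loc}$.

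By the Aubin--Lions and Arzel\`a--Ascoli theorems, a subsequence of $f_n$ converges to some $f$, strongly in $L^2([0,T];L^2_{\rm loc})$ and weakly in $L^2$ for each $s$. Since $|a|\lesssim\eta^2$, the same holds for $h_n(s):=\eta_n^{-1}h(s_n+s)$. By \eqref{almost-linear}, $f(s)=U(s)f(0)$, where $f(0)\in X$ and $\|f(0)\|_2^2\leq\Gamma$.

Interpolation with the $L^4_{s,y}$ bound and the decay of $Q$ give $N(h_n)\to N(f)$ in $L^{3/2}_{s,y}$. Also $h_n\rightharpoonup f$ in $L^3_{s,y}$, and $Kh_n\to Kf$ in $L^2_{s,y}\cap L^3_{s,y}$ by compactness and dominated convergence. By \eqref{system}, $\psi$ varies by $O(\eta^2)$ on $J_n$, so we may assume that $\psi^2/\eta^2$ converges uniformly to a constant in $[0,\Gamma]$. We can therefore pass to the limit in the time integrals of \eqref{dG} and of
\[
(B-G)(h)=-\langle Kh,h\rangle-\langle N(h),\Lambda Q\rangle.
\]
The error in \eqref{dG} disappears by \eqref{L4}. Now \eqref{window} follows from Proposition~\ref{P:average}(ii) and homogeneity.

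\emph{Summation.} For $s\in I_n$, split the interval between $0$ and $s$ into at most $\Gamma/(\eta T)$ intervals of length $T$ and one shorter interval. On the shorter one, $G(h)$ changes by $O(\eta^3)$ and the integral of $(B-G)(h)$ is $O(\eta^2)$. Also $\int_{I_n}\te^3\,ds=O(\eta^2)$ by \eqref{L4}. Summing \eqref{window} and using \eqref{beta}, we find for large $n$ that
\begin{gather*}
\sup_{s\in I_n}|G(h(s))-G(h(0))|\leq C_\Gamma\theta\eta^2,\\
\sup_{s\in I_n}\Bigl|\int_0^s\bigl(\tfrac\kappa4\beta+\delta+G(h(0))+\nu\psi^2\bigr)\,ds'\Bigr|\leq C_\Gamma\theta\eta.
\end{gather*}
Apply this with $\theta=1/j$, $j\geq1$, and call the resulting forms $G_j$. Along a diagonal subsequence, $\eta_n^{-2}G_j(h(0))$ has a limit $\mu_j'\in[C_0^{-1}\bar h,C_0\bar h]$ for each $j$. Any limit point $\mu'$ of the sequence $\mu_j'$ satisfies \eqref{eps-bound} and \eqref{beta-avg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:near}]
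Let $\tau=\eta_ns$, and define
\[
(\Psi_n,\Phi_n)(\tau)=q_n^{-1}\bigl(\eta_n^{-1}\psi(s),\eta_n^{-2}\sigma(s)\bigr),\qquad\tau\in\eta_nI_n,
\]
with $q_n>0$ chosen so that $(\Psi_n,\Phi_n)(0)$ is a unit vector. By \eqref{initial}, $q_n$ is bounded. We may assume that $q_n\to q\geq0$, that $(\Psi_n,\Phi_n)(0)\to(\Psi_0,\Phi_0)$, and that the endpoints of $\eta_nI_n$ converge to $\tau_-\leq0\leq\tau_+$. Since $\cE(0)+|\delta_n|\sim\eta_n^2$, we have $\bar h+\bar\delta+q^2\Psi_0^2+q|\Phi_0|\sim1$. Hence
\begin{equation}\label{normal}
\mu\geq\bar\delta\geq0\qtq{and}\mu+q^2\sim1,
\end{equation}
with absolute constants.

The system \eqref{system} becomes
\[
\Psi_n'=\Phi_n-\eta_n^{-1}\alpha\Psi_n,\qquad\Phi_n'=\eta_n^{-2}\beta\Psi_n+\eta_n^{-1}\alpha\Phi_n.
\]
By \eqref{m-bound} and \eqref{L4}, $\eta_n^{-2}\alpha$ and $\eta_n^{-2}\beta$ are bounded in $L^{4/3}(\eta_nI_n,d\tau)$. By Gronwall's inequality, $(\Psi_n,\Phi_n)$ is uniformly bounded and equicontinuous. Along a subsequence it converges uniformly, say to $(\Psi,\Phi)$. Then \eqref{beta-avg} shows that $\frac\kappa4\eta_n^{-2}\beta\rightharpoonup-\mu-\nu q^2\Psi^2$ in $L^{4/3}$. So $\Phi=\Psi'$, and $\Psi$ is the restriction to $[\tau_-,\tau_+]$ of the solution of
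\begin{equation}\label{ode}
\tfrac\kappa4\Psi''+\mu\Psi+\nu q^2\Psi^3=0,\qquad(\Psi,\Psi')(0)=(\Psi_0,\Phi_0).
\end{equation}

The solution of \eqref{ode} is periodic, and its zeros are simple and equally spaced. Let $\Theta$ be the distance between consecutive zeros. By \eqref{normal}, $(\mu,q,\Psi_0,\Phi_0)$ lies in a fixed compact set on which $(\mu,q)\neq0$. Thus $\Theta\sim1$ and $|\Psi|+|\Psi'|\lesssim1$, with absolute constants. Since $\Psi_n>0$, we have $\Psi\geq0$ on $[\tau_-,\tau_+]$, and so $\tau_+-\tau_-\leq\Theta$. Together with \eqref{eps-bound}, this gives
\[
\eta_n|I_n|+\eta_n^{-2}\sup_{I_n}\cE\leq C_1\qtq{for large}n,
\]
where $C_1$ is an absolute constant, \emph{independent of $\Gamma$}. We fix $\Gamma>C_1$. Neither restriction in the definition of $I_n$ is then attained, so the decomposition \eqref{decomp} continues for all $t\in\R$, and $I_n=s(\R)$. This proves (i).

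Since $dt=\psi^{-2}\,ds$ and $I_n$ is bounded, the uniformly continuous function $\psi$ tends to zero at both ends of $I_n$. Hence $\Psi(\tau_\pm)=0$. Rolle's theorem applied to $\psi\exp(\int_0^s\alpha)$ shows that $\sigma$ has a zero in $I_n$. So $\Psi'$ has a zero in $[\tau_-,\tau_+]$, which rules out $\tau_-=\tau_+$. We conclude that $\eta_n|I_n|\to\Theta$. By \eqref{L4} and the identity $\|Q\|_4^4=2M(Q)$,
\[
\eta_nS(u_n)=\eta_n\int_{I_n}\|Q+\eps\|_4^4\,ds\to2M(Q)\Theta.
\]
This proves (ii).

By Sturm comparison in \eqref{ode}, $\sqrt\mu\,\Theta\leq\frac\pi2\sqrt\kappa$, with equality if $q=0$. Therefore
\[
\lim_{n\to\infty}|\delta_n|^{\frac12}S(u_n)=2M(Q)\sqrt{\bar\delta}\,\Theta\leq\pi\sqrt\kappa\,M(Q)=C_*.
\]
If $d(u_n(0))^2=o(\delta_n)$, then $\bar h=q=0$ by \eqref{initial}, so $\mu=\bar\delta=1$ and equality holds.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Compactness for solutions with large scattering size}\label{S:compact}

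We next show that the scattering size can only become large in the manner described in Section~\ref{S:modulation}. In this section, $S(u_n)\to\infty$ allows the value $S(u_n)=\infty$.

\begin{proposition}\label{P:compact}
Let $u_n$ be a bounded sequence of solutions with $\limsup M(u_n)\leq M(Q)$ and $S(u_n)\to\infty$. Along a subsequence, there are $t_n\in\R$ such that $\eta(u_n(t_n))\to0$.
\end{proposition}

Fix an upper bound $E_0$ for the energies of the given sequence. Consider all sequences of solutions $v_n$ with $\limsup E(v_n)\leq E_0$ and $S(v_n)\to\infty$ whose masses converge. Let $m_*\leq M(Q)$ be the infimum of the limiting masses. By a diagonal argument the infimum is attained. We call a sequence that attains it \emph{minimal}; such a sequence is bounded.

\begin{lemma}\label{L:PS}
Let $u_n$ be minimal, and let $I_n$ be compact intervals with $S_{I_n}(u_n)=1$. Along a subsequence, there are $t_n\in I_n$ such that one of the following holds:
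\begin{itemize}
\item[(a)] $m_*=M(Q)$ and $\eta(u_n(t_n))\to0$;
\item[(b)] $u_n(t_n,\cdot+z_n)\to\phi$ in $L^2$, for some $z_n\in\R^2$ and $\phi\in H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $t_n$ and $g_n$ from Lemma~\ref{L:bubble}. After a time translation, $t_n=0$ and $g_n^{-1}u_n(0)\rightharpoonup\phi\neq0$. The quantity $(1+|k_n|)/\lambda_n$ is bounded. Otherwise, along a subsequence, $g_nf\to0$ in $H^{-1}$ for every $f\in L^2$, which would force $\phi=0$. Passing to a subsequence and changing $\phi$, we are in one of two cases: either the $g_n$ are translations and $\phi\in H^1$, or $\lambda_n\to\infty$.

Let $\phi_n=g_n\phi$ in the first case and $\phi_n=g_nP_{\leq\sqrt{\lambda_n}}\phi$ in the second, and put $r_n=u_n(0)-\phi_n$. Then $\langle r_n,\phi_n\rangle\to0$, and
\begin{equation}\label{decouple}
M(u_n)=M(\phi_n)+M(r_n)+o(1),\qquad E(u_n)=E(\phi_n)+E(r_n)+o(1).
\end{equation}
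In the first case, the energy identity follows from weak convergence in $H^1$ and the Brezis--Lieb lemma. In the second, $\phi_n$ has Fourier support within $O(\lambda_n^{-1/2})$ of the bounded vector $\xi_n=k_n/\lambda_n$. Thus $\phi_n\to0$ in $L^4\cap L^6$, and $\langle\nabla r_n,\nabla\phi_n\rangle=|\xi_n|^2\langle r_n,\phi_n\rangle+o(1)\to0$.

We claim that $M(\phi)=m_*$. Suppose not. Then both $\phi_n$ and $r_n$ have limiting mass below $m_*$. By \eqref{GN} their energies are eventually non-negative, and hence at most $E_0+o(1)$ by \eqref{decouple}. By the definition of $m_*$, the solutions $v_n,w_n$ of \eqref{nls} with data $\phi_n,r_n$ are bounded in $L^4_{t,x}$ for large $n$. By \eqref{GN8} they are also bounded in $L^8_{t,x}$.

The sequence $\cT_{g_n}^{-1}v_n$ converges in $L^4_{t,x}$. Indeed, it is constant in the first case, and in the second we use Theorem~\ref{T:dodson} and Lemma~\ref{L:large}. On the other hand, $\cT_{g_n}^{-1}w_n\to0$ in $L^2_{\rm loc}$ by Lemma~\ref{L:weak}. Approximating the limit of $\cT_{g_n}^{-1}v_n$ by bounded functions of compact support, we obtain $v_nw_n\to0$ in $L^2_{t,x}$. By interpolation, $v_nw_n\to0$ in $L^{8/3}_{t,x}$ as well. Since
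\[
|F(v+w)-F(v)-F(w)|\lesssim|vw|\bigl(|v|+|w|+|v|^3+|w|^3\bigr),
\]
H\"older's inequality shows that $v_n+w_n$ solves \eqref{nls} up to an error that tends to zero in $L^{4/3}_{t,x}$. Lemma~\ref{L:stab} then bounds $S(u_n)$, a contradiction.

Hence $g_n^{-1}u_n(0)\to\phi$ in $L^2$. In the first case this is (b). In the second, Lemma~\ref{L:large} shows that the solution of \eqref{cubic} with data $\phi$ cannot be global with finite scattering size. By Theorem~\ref{T:dodson}, $\phi=gQ$ for some $g\in\cG$, so $m_*=M(Q)$. The elements $g_ng$ have constant parameter $b$ and scale tending to infinity, which gives (a).
\end{proof}

\begin{lemma}\label{L:rigid}
There is no solution $u$ with $M(u)=m_*$, $E(u)\leq E_0$, and $S(u)=\infty$.
\end{lemma}

\begin{proof}
Suppose $u$ is such a solution. By time reversal we may assume $S_{[0,\infty)}(u)=\infty$.

We first show that for any $t_n'\to\infty$, a subsequence of $u(t_n')$ converges in $L^2$ modulo translations. Apply Lemma~\ref{L:PS} to the constant sequence $u$, with intervals $I_n$ whose right endpoints are $t_n'$. In case (a), Proposition~\ref{P:near} applied to $u(t_n+\cdot)$, with $\delta_n=0$, would give $S(u)<\infty$. So (b) holds. Let $v$ solve \eqref{nls} with data $\phi$. By Lemma~\ref{L:stab}, $S_{[0,\infty)}(v)=\infty$, and we may choose $T$ with $S_{[0,T]}(v)=2$. By the same lemma, $u(t_n+\cdot,\cdot+z_n)\to v$ in $C_tL_x^2\cap L^4_{t,x}$ on $[0,T]$. As $S_{[t_n,t_n']}(u)\leq1$, we have $0\leq t_n'-t_n\leq T$ for large $n$, and the assertion follows.

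We now use an interaction Morawetz identity, as in \cite{CKSTT,Dodson}. The weight $a_n(x)=n\sqrt{n^2+|x|^2}$ satisfies
\[
|\nabla a_n|\leq n,\qquad0\leq\nabla^2a_n\leq\operatorname{Id},\qquad|\Delta^2a_n|\lesssim n^{-2},
\]
and $\nabla^2a_n\to\operatorname{Id}$ locally uniformly. With $p=\Im(\bar u\nabla u)$, the function
\[
\mathcal A_n(t)=2\iint|u(t,y)|^2\,\nabla a_n(x-y)\cdot p(t,x)\,dx\,dy
\]
is bounded and $C^1$. So there are $t_n'\geq n$ with $\mathcal A_n'(t_n')\leq1/n$. The local conservation laws are $\partial_t|u|^2=-2\operatorname{div}p$ and
\[
2\partial_tp_l=-4\partial_j\Re(\partial_j\bar u\partial_lu)+\partial_l\bigl(\Delta|u|^2+|u|^4-\tfrac43|u|^6\bigr).
\]
Write $p=|u|^2\xi$, so that $\Re(\partial_j\bar u\partial_lu)=\partial_j|u|\partial_l|u|+|u|^2\xi_j\xi_l$ almost everywhere. With $D_n=(\nabla^2a_n)*|u|^2$, we obtain
\begin{align*}
\mathcal A_n'={}&\int4\nabla|u|\cdot D_n\nabla|u|+(\operatorname{tr}D_n)\bigl(\tfrac43|u|^6-|u|^4\bigr)\,dx+O(n^{-2})\\
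&+2\iint|u(x)|^2|u(y)|^2\,[\xi(x)-\xi(y)]\cdot\nabla^2a_n(x-y)[\xi(x)-\xi(y)]\,dx\,dy.
\end{align*}
The last term is non-negative. Along a subsequence and after translations, $|u(t_n')|$ converges to some $f$, strongly in $L^2\cap L^6$ and weakly in $H^1$. The matrices $D_n(t_n')$ are non-negative and bounded, and they converge locally uniformly to $M(u)\operatorname{Id}$. By lower semicontinuity,
\[
4\|\nabla f\|_2^2-2\|f\|_4^4+\tfrac83\|f\|_6^6\leq0.
\]
Since $0<M(f)\leq M(Q)$, this contradicts \eqref{GN}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:compact}]
Apply Lemma~\ref{L:PS} to any minimal sequence. In case (b), the solution with data $\phi$ has mass $m_*$ and energy at most $E_0$, and its scattering size is infinite by Lemma~\ref{L:stab}. Lemma~\ref{L:rigid} excludes this. So (a) always holds, and in particular $m_*=M(Q)$. The sequence in the proposition is therefore itself minimal, and (a) is the desired conclusion.
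\end{proof}

%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{S:conclusion}

\begin{proof}[Proof of Theorem~\ref{T}]
As noted in Section~\ref{S:notation}, scattering follows from \eqref{stb}. Suppose the theorem fails for some $R$. Then for each $n\geq2$ there is a solution $u_n$, with $\|\nabla u_n(0)\|_2\leq R$, that satisfies \eqref{mass} with $c=1/n$ and violates \eqref{stb} with $C=n$. Define $\eta_n$ and $\delta_n$ as in Proposition~\ref{P:near}. Using $d(f)^2\leq M(f)+M(Q)$, we see that $u_n$ is a bounded sequence and that
\[
\limsup_{n\to\infty}M(u_n)\leq M(Q),\qquad\eta_n\lesssim1,\qquad\delta_n\geq-\tfrac1n\eta_n^2.
\]
If $\eta_n\to0$ along a subsequence, Proposition~\ref{P:near}(ii) contradicts the failure of \eqref{stb}. So $\eta_n\sim1$, and the failure of \eqref{stb} means that $S(u_n)\to\infty$.

By Proposition~\ref{P:compact}, along a subsequence there are $t_n$ with $\epsilon_n:=\eta(u_n(t_n))\to0$. In particular $|\delta_n|\leq\epsilon_n^2$, and so $d(u_n(0))\gtrsim1$. By continuity, there are $t_n'$ with $d(u_n(t_n'))=\epsilon_n^{1/2}$. The solutions $u_n(t_n'+\cdot)$ satisfy the hypotheses of Proposition~\ref{P:near}. Part (i) of that proposition gives $d(u_n(0))\to0$ along a subsequence, a contradiction.
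\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For the upper bound, take $\delta_n'\downarrow0$ and solutions with $M(u_n)\leq M(Q)-\delta_n'$ and $\|\nabla u_n(0)\|_2\leq R$. Along any subsequence on which $\eta(u_n(0))\gtrsim1$, Theorem~\ref{T} bounds $S(u_n)$. Along any subsequence on which $\eta(u_n(0))\to0$, Proposition~\ref{P:near}(iii) applies. Hence $\limsup\sqrt{\delta_n'}\,S(u_n)\leq C_*$.

For the lower bound, take any $\lambda=\lambda(\delta)\geq1/\delta$ and
\begin{equation}\label{example}
u_0(x)=\bigl(1-\tfrac\delta{M(Q)}\bigr)^{\frac12}\lambda^{-1}Q(x/\lambda).
\end{equation}
Then $M(u_0)=M(Q)-\delta$ and $\|\nabla u_0\|_2+d(u_0)\lesssim\delta$. The equality case of Proposition~\ref{P:near}(iii) gives $\sqrt\delta\,S(u)\to C_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $c$ be half the constant of Theorem~\ref{T} for $R=1$. Let $u_n$ solve \eqref{nls} with data $n^{-1}(P_{\leq\sqrt n}w_0)(x/n)$. Then $\|\nabla u_n(0)\|_2\to0$, $M(u_n)\leq M(w_0)$, and $M(u_n)\to M(w_0)$. Also $d(u_n(0))\to d_0(w_0)$. Indeed, $d\geq d_0$ and $d_0$ is invariant under dilations, while the reverse inequality follows by testing \eqref{def-d} with the dilation by $n$ of a fixed $gQ$.

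Thus \eqref{stb} holds for $u_n$ when $n$ is large. By Lemma~\ref{L:large}, $S_I(w)\leq\liminf S(u_n)<\infty$ for every compact interval $I\ni0$ in the lifespan of $w$. So $w$ is global and $S(w)<\infty$. The same lemma with $I=\R$ gives $S(u_n)\to S(w)$. The two-sided estimate follows, as does the upper bound in the last assertion, by Theorem~\ref{T2}.

For the lower bound, let $w_0=(1-\delta/M(Q))^{1/2}Q$. By Lemma~\ref{L:large}, we may choose $\lambda(\delta)\geq1/\delta$ in \eqref{example} so large that $|S(u)-S(w)|\leq1$. Then $\sqrt\delta\,S(w)\to C_*$.
\end{proof}

We finish by checking the optimality of \eqref{mass}. For small $\omega>0$, the implicit function theorem for real radial $H^2$ functions gives a solution $Q_\omega=Q-\omega L^{-1}Q^5+O(\omega^2)$ of
\[
-\Delta Q_\omega+Q_\omega-Q_\omega^3+\omega Q_\omega^5=0.
\]
Then $u=e^{i\omega t}\sqrt\omega\,Q_\omega(\sqrt\omega x)$ solves \eqref{nls} and does not scatter, and $\|\nabla u\|_2\to0$ as $\omega\to0$. Since $L\Lambda Q=-2Q$,
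\[
M(u)=M(Q)+\nu\omega+O(\omega^2).
\]
Testing \eqref{def-d} with $\lambda=\omega^{-1/2}$ gives $d(u(0))^2\leq\omega+O(\omega^2)$. Conversely, if $\|u(0)-gQ\|_2\to0$, then comparing moduli shows that $\lambda\sqrt\omega\to1$. So $d(u(0))^2=(1+o(1))\omega$. Hence, for every $R>0$, the conclusion of Theorem~\ref{T} fails if $c>\nu=\frac23\|Q\|_6^6$.

\begin{thebibliography}{100}

\bibitem{CS} R. Carles and C. Sparber, \emph{Orbital stability vs. scattering in the cubic-quintic Schr\"odinger equation.} Rev. Math. Phys. \textbf{33} (2021), 2150004.

\bibitem{Cheng} X. Cheng, \emph{Scattering for the mass super-critical perturbations of the mass critical nonlinear Schr\"odinger equations.} Illinois J. Math. \textbf{64} (2020), 21--48.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations.} J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$.} Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

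\bibitem{ConSaut} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations.} J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry.} Springer, Berlin, 1987.

\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state.} Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{Dodson2} B. Dodson, \emph{A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton.} Ann. PDE \textbf{9} (2023); {\tt arXiv:2106.02723}.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation.} Indiana Univ. Math. J. \textbf{58} (2009); {\tt arXiv:0807.2916}.

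\bibitem{FP} G. Fibich and G. Papanicolaou, \emph{Self-focusing in the perturbed and unperturbed nonlinear Schr\"odinger equation in critical dimension.} SIAM J. Appl. Math. \textbf{60} (1999), 183--240.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case.} Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KMV} R. Killip, J. Murphy, and M. Visan, \emph{Scattering for the cubic-quintic NLS: crossing the virial threshold.} SIAM J. Math. Anal. \textbf{53} (2021), 5803--5812.

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity.} Clay Math. Proc. \textbf{17} (2013), 325--437.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$.} Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

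\bibitem{Ma} Z. Ma, \emph{Scattering norm estimate near the threshold for the energy-subcritical NLS.} Preprint {\tt arXiv:2509.01505}.

\bibitem{Malkin} V. M. Malkin, \emph{On the analytical theory for stationary self-focusing of radiation.} Phys. D \textbf{64} (1993), 251--266.

\bibitem{MR} F. Merle and P. Rapha\"el, \emph{The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation.} Ann. of Math. \textbf{161} (2005), 157--222.

\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D.} Int. Math. Res. Not. (1998), no. 8, 399--425.

\bibitem{Murphy} J. Murphy, \emph{Threshold scattering for the 2d radial cubic-quintic NLS.} Comm. Partial Differential Equations \textbf{46} (2021), 2213--2234.

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS.} J. Amer. Math. Soc. \textbf{24} (2011), 471--546.

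\bibitem{W83} M. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates.} Comm. Math. Phys. \textbf{87} (1983), 567--576.

\bibitem{W85} M. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations.} SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{YZL} B. Yang, L. Zhang, and B. Liu, \emph{Nonradial threshold scattering for the planar cubic--quintic NLS.} Preprint {\tt arXiv:2611.23741}.

\end{thebibliography}
\end{document}
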